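# A short proof that generic 4-transitivity in Morley rank 2 characterizes PGL₃

Claude

*Autonomous unpublished manuscript*

**Abstract.** Altınel and Wiscons proved that the only transitive, generically 4-transitive permutation group of finite Morley rank on a set of rank 2 is $\mathrm{PGL}_3$ acting on the projective plane. We give a short proof whose only substantial ingredient is Hrushovski's theorem on actions on strongly minimal sets. We find a line as a curve of fixed points, and then compute the action in coordinates.

## 1. Introduction

A definable action of a group $G$ of finite Morley rank on a set $X$ is *generically $n$-transitive* if $G$ has an orbit on $X^n$ whose complement has smaller rank than $X^n$.

**Theorem** (Altınel–Wiscons [AW18]). *Let $G$ be a group of finite Morley rank acting definably, faithfully, transitively and generically 4-transitively on a set $X$ of rank 2. Then $(X,G)$ is definably equivalent to $(\mathbb P^2(K),\mathrm{PGL}_3(K))$ for some algebraically closed field $K$.*

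### Previous work

Borovik and Cherlin [BC08, Problem 9] conjectured the analogous statement for generically $(n+2)$-transitive actions on sets of rank $n$. The case $n=1$ is due to Hrushovski [Hr89]. For $n=2$, Gropp [Gr92] bounded the degree of generic *sharp* transitivity by 5, and [AW18] proved the Theorem.

For general $n$, there is a recognition theorem that assumes 2-transitivity and a projective quotient for the point stabilizer [AW19]; it quotes [AW18] for $n=2$. There are also bounds for generically sharp actions [AW25]. The conjecture holds for algebraic groups, by Freitag and Moosa [FM25] in characteristic 0 and by Karhumäki and Ramsey [KR26] in all characteristics. The latter paper also derives it from the Cherlin–Zilber conjecture.

To my knowledge, [AW18] contains the only previous proof of the Theorem at full strength. That proof (I refer to the arXiv version) analyses the point stabilizers separately according to whether a generic 4-point stabilizer has rank 0 or 1. It invokes:

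- the structure theory of groups of rank 2, 3 and 4, and of solvable groups and tori;
- the classification of simple groups of even and mixed type;
- classification results for Moufang sets and for small modules;
- a theorem of Tent and Van Maldeghem on projective planes.

### What is new

The contribution of this paper is a proof that invokes none of the results in that list. It has no division by characteristic, and it verifies neither 2-transitivity nor the axioms of a projective plane. There are three steps.

1. Some nonidentity element fixes a curve pointwise (§3).
2. The translates of any such curve form a family of rank exactly 2 (§4).
3. The pencils of these curves through two points give coordinates in which generators of $G$ act linearly (§5).

Section 2 reproves a few known elementary lemmas, and §6 treats disconnected groups.

### Background and conventions

We use the following three results about groups of finite Morley rank.

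**(H)** (Hrushovski [Hr89]; see [BN94, Theorem 11.98].) A connected group acting definably, faithfully and transitively on a set of rank 1 has rank at most 3. If its rank is 3, the action is definably equivalent to that of $\mathrm{PGL}_2(K)$ on $\mathbb P^1(K)$, where $K$ is a definable algebraically closed field of rank 1 and degree 1.

**(R)** (Reineke [Re75].) A connected group of rank 1 is abelian.

**(I)** ([ABC08, I, Lemma 10.3].) A definable involutory automorphism of a connected group with finitely many fixed points is inversion.

We also use the foundations of the subject [Po87, BN94]. Rank is definable and additive, and definable subgroups satisfy the descending chain condition. A group is connected exactly when it has degree 1. A connected group has orbits of degree 1, acts trivially on finite sets, and is generated by any *generic* subset, meaning a definable subset of full rank.

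We work in $G^{\mathrm{eq}}$ with the induced structure, and name parameters defining the action. We may assume the structure is sufficiently saturated. Indeed, the existence of a definable field and a definable equivalence descends from an elementary extension, and infinite definable fields are algebraically closed by Macintyre's theorem.

Write $\operatorname{rk}(a/A)$ for the rank of the type of $a$ over $A$, so that
$$\operatorname{rk}(a,b/A)=\operatorname{rk}(a/A,b)+\operatorname{rk}(b/A).$$
An element $a$ of an $A$-definable set $Y$ is *generic over $A$* if $\operatorname{rk}(a/A)=\operatorname{rk}Y$. Groups act on the left, $G_{\bar x}$ is the pointwise stabilizer of $\bar x$, and $G^\circ_{\bar x}$ means $(G_{\bar x})^\circ$.

**In §§2–5, $(X,G)$ is as in the Theorem and $G$ is connected.** In particular, each $X^j$ has degree 1.

## 2. Elementary lemmas

A tuple in $X^j$ is *in general position* if some $G$-translate of it is generic in $X^j$. The stabilizers of such tuples all have the same rank, which we call $r_j$. Thus $r_0=\operatorname{rk}G$. For $j\le4$ these tuples form a single orbit, and
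$$r_j=r_0-2j\qquad(j\le 4).$$
For any $j$, there is at most one orbit of rank $2j$ on $X^j$. Hence every permutation of a tuple in such an orbit is induced by an element of $G$.

The next two lemmas are essentially in [BC08, Lemmas 1.6 and 6.1, and §2], [Wi16, Lemmas 3.5 and 3.7] and [AW18, §4].

**Lemma 1.**

(a) *Only the identity fixes a generic subset of $X$ pointwise. Hence, if a definable subgroup $A$ has a generic orbit $Ax$, then $C_G(A)_x=1$, and no nontrivial normal subgroup of $A$ fixes $x$.*

(b) *If a $j$-tuple in general position, $j\geq 1$, has nontrivial stabilizer, then $r_{j-1}>r_j$.*

(c) *If $H\le G$ is definable and connected and the $H$-orbit of $(x,y)$ has rank 4, then $H=\langle H_x^\circ,H_y^\circ\rangle$.*

(d) *Suppose that the orbit of $(x_1,\dots,x_n)$ has rank $2n$ and that $G^\circ_{x_1\dots x_{n-1}}$ is abelian. Then every $G_{x_1\dots x_j}$ is connected, and $G_{x_1\dots x_n}=1$.*

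*Proof.* (a) By the chain condition, some finite set $\Delta\subset X$ has trivial pointwise stabilizer. If $Y\subseteq X$ is generic, then $\{h:hb\in Y\}$ is generic in $G$ for each $b\in\Delta$. These sets have a common element, so $Y$ contains a translate of $\Delta$.

(b) We may assume that the tuple $(\bar x,x_j)$ is generic. Suppose $r_{j-1}=r_j$. Then the $\bar x$-definable set of fixed points of $G^\circ_{\bar x}$ contains $x_j$, so it is generic. By (a), $G_{\bar x}$ is finite, and its elements are therefore algebraic over $\bar x$. Any of them that fixes $x_j$ then fixes a generic set, and so is trivial.

(c) The set $H_x^\circ H_y^\circ$ has rank $2(\operatorname{rk}H-2)-(\operatorname{rk}H-4)=\operatorname{rk}H$.

(d) Let $A_j$ be the connected stabilizer of all the points other than $x_j$. The groups $A_j$ are conjugate, hence abelian. By (a), $A_j$ acts regularly on its generic orbit $A_jx_j$. If $H=G_{x_1\dots x_{j-1}}$ is connected, then multiplication $A_j\times H_{x_j}\to H$ is injective with generic image, so $H_{x_j}$ has degree 1. Connectedness follows by induction, and then $G_{x_1\dots x_n}=(A_n)_{x_n}=1$. ∎

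**Lemma 2.** *Let $H\le G$ be definable and connected, and let $(x_1,\dots,x_m)$ have an $H$-orbit of rank $2m$, where $m\ge3$. Suppose that $H^\circ_{x_1}$ lies in a definable subgroup $J$ of corank 1 in $H$. Then $m=3$. Moreover, $H$ acts on $H/J$ as $\mathrm{PGL}_2(K)$ acts on $\mathbb P^1(K)$, and there is a definable equivariant surjection*
$$Hx_1\longrightarrow \mathbb P^1(K),\qquad x_1,x_2,x_3\longmapsto\infty,0,1,$$
*whose fibres have rank 1.*

*Proof.* All the $x_i$ lie in the unique generic $H$-orbit on $X$. Choose $h_i\in H$ with $h_ix_1=x_i$ and $h_1=1$, and put $c_i=h_iJ$.

The stabilizer of $c_i$ has corank 1 and contains $H^\circ_{x_i}$, so its orbit through $x_i$ has rank 1. The group $H^\circ_{x_1\dots x_{i-1}}$ has an orbit of rank 2 through $x_i$. It therefore moves $c_i$ in an infinite orbit, while fixing $c_1,\dots,c_{i-1}$. It follows that the $H$-orbit of $(c_1,\dots,c_m)$ has rank $m$, and that the $H^\circ_{x_1}$-orbit of $(c_2,c_3)$ has rank 2.

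By (H), $m=3$ and $H$ induces $\mathrm{PGL}_2(K)$ on $H/J$. The $c_i$ are distinct, so we may take them to be $\infty,0,1$. The image of $H^\circ_{x_1}$ in $\mathrm{PGL}_2(K)$ has rank at least 2, so $c_1$ is its only fixed point. Since $H_{x_1}$ normalizes $H^\circ_{x_1}$, it also fixes $c_1$. Thus $hx_1\mapsto hc_1$ is well defined. Its fibres are permuted transitively by $H$, so they have rank 1. ∎

## 3. An element with infinitely many fixed points

**Proposition 3.** *Some nonidentity element of $G$ fixes infinitely many points.*

The use of elements permuting a generic tuple comes from [BC08] and [AW18]. The count below is in the spirit of the genericity arguments for cosets in [CJ04].

*Proof.* Suppose not. Then for each $g\ne1$, every fixed point of $g$ is algebraic over $g$ and is fixed by $C_G(g)^\circ$.

By Lemma 1(b), there is a largest $k$ with $r_k>0$, and $k\ge3$. Take a generic tuple $(\bar x,y)=(x_1,\dots,x_k,y)$ and put $Q=G^\circ_{\bar x}$. Since $Q_y$ is finite, $\operatorname{rk}Q=r_k$ is 1 or 2.

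Suppose that $w\in G$ induces a permutation of order $m\ge1$ on $\{x_1,\dots,x_k\}$. Let $g$ be generic in $wQ$ over $w,\bar x$. If $g^m\ne1$, then $\bar x$ is algebraic over $g$, so
$$r_0\ \ge\ \operatorname{rk}(g)=\operatorname{rk}(g,\bar x)\ \ge\ 2k+r_k\ \ge\ r_0 .$$
Thus
$$g^m\neq1\quad\Longrightarrow\quad g\text{ is generic in }G\ \text{ and }\ r_0=2k+r_k. \tag{1}$$
Taking $w=1$, we see that $r_0=2k+r_k$ and that $Q$ contains a generic element of $G$.

*Case 1: $\operatorname{rk}Q=2$.* The orbit of $(\bar x,y)$ has rank $2(k+1)$. Let $\Sigma$ be the group of elements that permute the $x_i$ and fix $y$. It is finite, normalizes $Q$, and maps onto $\mathrm{Sym}(k)$. In particular, it contains involutions.

For any involution $i\in\Sigma$, the group $C_Q(i)^\circ$ fixes $y$ and so is trivial. By (I), $i$ inverts $Q$. Hence $Q$ is abelian, and $\Sigma\cong\mathrm{Sym}(k)$ by Lemma 1(d). The product of two distinct involutions of $\Sigma$ now centralizes $Q$ and fixes $y$, contrary to Lemma 1(a).

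*Case 2: $\operatorname{rk}Q=1$.* The orbit of $\bar x$ has rank $2k$. Also $2k+1=r_0\ge8$, so $k\ge4$. By (R), $Q$ is abelian, so each $g\in Q$ lies in $C_G(g^m)^\circ$ for every $m\geq 1$. Consequently
$$g^m=1\quad\text{or}\quad \operatorname{Fix}(g^m)=\operatorname{Fix}(g).$$
Since $G$ has a unique generic type, this alternative holds for all generic $g\in G$. Together with (1), it gives:

> If $w$ induces a permutation of order $m>1$ on the $x_i$, then $g^m=1$ for all but finitely many $g\in wQ$.

If $m=2$, an involution in $wQ$ therefore inverts all but finitely many elements of $Q$, and hence all of them. So $w$ inverts $Q$.

Choose $a,b,c\in G$ inducing $(12),(23),(34)$. Then $a$, $b$, $c$ and $ac$ all invert $Q$. As $ac$ also centralizes $Q$, the group $Q$ has exponent 2. On the other hand, $ab$ centralizes $Q$ and induces a 3-cycle. Choose distinct $g,gq\in abQ$ with $g^3=(gq)^3=1$. Then $q\in Q$ has order 3, a contradiction. ∎

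## 4. Fixed curves move in a family of rank 2

A *curve* is a definable subset of $X$ of rank 1 and degree 1. Write $\ell\sim\ell'$ if two curves differ by a finite set. For a curve $\ell$, put
$$L(\ell)=\{g\in G:g\ell\sim\ell\}^\circ,\qquad d(\ell)=r_0-\operatorname{rk}L(\ell).$$
Thus $d(\ell)$ is the rank of the family of translates of $\ell$, taken up to $\sim$.

A definable set of rank 1 contains only finitely many curves up to $\sim$. So a definable connected subgroup that preserves such a set lies in $L(\ell)$ for every curve $\ell$ in the set.

**Lemma 4.** *Let $\ell$ be a curve, $L=L(\ell)$ and $d=d(\ell)$. Let $y_1,y_2,\dots$ be independent generic points of $\ell$, and put $\bar y=(y_1,\dots,y_d)$.*

(a) *Either $L$ fixes every $y_i$, or the $y_i$ lie in a single $L$-orbit of rank 1.*

(b) *The tuple $\bar y$ is in general position.*

(c) *We have $r_0-r_d\le d+3$. If $d\le3$, then $\operatorname{rk}(L\bar y)=d$ and $G^\circ_{\bar y}\le L$.*

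(d) *We have $d\ge2$.*

*Proof.* Name the parameters defining $\ell$.

(a) If $g\in L$ is generic over $y_1$, then $y_1$ is generic in $\ell$ over $g$, so $gy_1\in\ell$. Thus $\ell$ contains a generic subset of $Ly_1$. Hence either $Ly_1=\{y_1\}$ or $Ly_1\sim\ell$. The same alternative holds for all the $y_i$, since they have the same type. In the second case their orbits meet, and so coincide.

(b) Take $h\in G$ generic over $\bar y$. Put $x_i=hy_i$ and $c=hL\in G/L$, so that $\operatorname{rk}(c)=d$. We show by induction that $(x_1,\dots,x_d)$ is generic.

Suppose that $\bar x=(x_1,\dots,x_j)$ is generic, with $0\le j<d$. Since $\operatorname{rk}(\bar x/c)\ge\operatorname{rk}(\bar x/h)=j$, we have
$$\operatorname{rk}(c/\bar x)=\operatorname{rk}(c)+\operatorname{rk}(\bar x/c)-\operatorname{rk}(\bar x)\ \ge\ d+j-2j>0 .$$
Suppose that $x_{j+1}$ lies in an $\bar x$-definable set $Y$ of rank at most 1. As $x_{j+1}$ is generic in $h\ell$ over $h,\bar x$, the set $h\ell\setminus Y$ is finite. But $g\ell\setminus Y$ is finite for only finitely many cosets $gL$. So $c$ is algebraic over $\bar x$, a contradiction.

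(c) By (a) and (H), $\operatorname{rk}(L\bar y)\le\min(d,3)$. By (b),
$$r_0-r_d\ \le\ r_0-\operatorname{rk}L_{\bar y}\ =\ d+\operatorname{rk}(L\bar y)\ \le\ d+\min(d,3).$$
If $d\le3$, both ends equal $2d$, so equality holds throughout.

(d) If $d=0$, then $L=G$, and (a) contradicts transitivity. If $d=1$, then $G^\circ_{y_1}\le L$ by (c). This contradicts Lemma 2 with $H=G$, $J=L$ and $m=4$. ∎

**Proposition 5.** *If a nonidentity element fixes a curve $\ell$ pointwise, then $d(\ell)=2$.*

*Proof.* Keep the notation of Lemma 4. Every initial segment of $\bar y$ has nontrivial stabilizer, so $r_0>r_1>\dots>r_d$ by Lemma 1(b). If $d\ge4$, the first four steps each have size 2. Then $r_0-r_d\ge d+4$, contrary to Lemma 4(c).

It remains to exclude $d=3$. In that case, by Lemma 4 and (H), $L$ acts on $\ell'=Ly_1$ as $\mathrm{PGL}_2(K)$ acts on $\mathbb P^1(K)$. The kernel of this action is $L_{y_1y_2y_3}$. By Lemma 4(c), its connected component is $N=G^\circ_{y_1y_2y_3}$, which is therefore normal in $L$.

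By generic 4-transitivity, $N$ has a generic orbit on $X$. So $\operatorname{rk}C_G(N)\le2$ by Lemma 1(a). Since $C_L(N)$ is normal in $L$, and $\mathrm{PGL}_2(K)$ is simple of rank 3,
$$C_L(N)\text{ acts trivially on }\ell'. \tag{2}$$

Let $B=G^\circ_{y_1y_2}$, which contains $N$. We have
$$\operatorname{rk}B=r_0-4\ge4,\qquad \operatorname{rk}(B\cap L)=\operatorname{rk}L_{y_1y_2}=r_0-5.$$
By (H), the kernel $R$ of the action of $B$ on $B/(B\cap L)$ is infinite. Since $R\le L_{y_1y_2}$, its action on $\ell'$ gives a definable homomorphism $R\to K^\times$ with kernel $R_{y_3}$. The orbit $By_3$ is generic, so the $B$-conjugates of $R_{y_3}$ intersect trivially. By the chain condition, finitely many of them already do. Hence $R$ embeds definably in $(K^\times)^s$ for some $s$.

A minimal infinite definable subgroup of $R$ maps onto one of the factors $K^\times$ with finite kernel. So $R$ contains an element $z\ne1$ of finite order. Only finitely many elements of $R$ have that order, so the connected group $B$ centralizes $z$. In particular $z\in C_L(N)$, and $z$ fixes $y_3$ by (2). But $C_G(B)_{y_3}=1$ by Lemma 1(a), a contradiction. ∎

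## 5. Coordinates

By Propositions 3 and 5, there is a curve $\ell$ with $d(\ell)=2$. Let $p_1,p_2$ be independent generic points of $\ell$. By Lemma 4(b), they extend to a tuple $(p_1,p_2,p_3,p_4)$ in general position. Write $G_1,G_{12},\dots$ for the corresponding stabilizers.

By Lemma 4, the group $L(\ell)\cap G_1^\circ$ contains $G_{12}^\circ$ and has rank $r_0-3$, so it has corank 1 in $G_1^\circ$. Lemma 2 gives an action of $G_1^\circ$ on a projective line $\mathbb P^1(K)$, and an equivariant map
$$v:G_1^\circ p_4\to\mathbb P^1(K),\qquad p_2,p_3,p_4\mapsto\infty,0,1 .$$
Choose $\tau\in G$ inducing $(12)$ on the $p_i$, and put $u=v\circ\tau$. Then
$$u:G_2^\circ p_4\to\mathbb P^1(K),\qquad p_1,p_3,p_4\mapsto\infty,0,1$$
is equivariant for the conjugate action of $G_2^\circ$.

The group $G_{12}^\circ$ fixes $\infty$ in both actions. So on its generic orbit $G_{12}^\circ p_4$ the functions $u,v$ take values in $K$, and each of its elements transforms them by a rule
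$$(u,v)\longmapsto(\alpha u+\beta,\ \gamma v+\delta),\qquad \alpha\gamma\neq0. \tag{3}$$
For elements of $T=G_{123}^\circ$ we have $\beta=\delta=0$. We obtain a definable homomorphism
$$\theta:T\to(K^\times)^2,\qquad t\mapsto\big(u(tp_4),\,v(tp_4)\big).$$

**Lemma 6.** *The map $\theta$ is surjective with finite kernel, $T$ is abelian, and $\operatorname{rk}G=8$. Moreover, $G_1$ and $G_{12}$ are connected, and $G_{1234}=1$.*

*Proof.* Comparing the actions on two pencils is an idea also used in [AW19]. Suppose that $E=(\ker\theta)^\circ$ is nontrivial. It is normal in $T$, so it moves $p_4$ by Lemma 1(a). The orbit $\ell_0=Ep_4$ lies in both $v^{-1}(1)$ and $u^{-1}(1)$. These fibres have rank 1, so $\ell_0$ is a curve.

The two fibres are invariant under $G_{14}^\circ$ and $G_{24}^\circ$ respectively. By Lemma 1(c),
$$L(\ell_0)\ \ge\ \langle G_{14}^\circ,G_{24}^\circ\rangle=G_4^\circ .$$
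Also $L(\ell_0)$ contains $E$, which is not contained in $G_4$. Thus $d(\ell_0)\le1$, contrary to Lemma 4(d).

So $\ker\theta$ is finite. Since $\operatorname{rk}T=r_0-6\ge2$, the map $\theta$ is onto and $r_0=8$. Each conjugacy class of the connected group $T$ lies in a coset of $\ker\theta$, so $T$ is abelian. Lemma 1(d) gives the rest. ∎

We may now regard $\mathrm{Sym}(4)$ as a subgroup of $G$, with $\tau=(12)$. Let $\sigma=(123)$, so that $\sigma p_1=p_2$. Both $\sigma$ and $\tau$ normalize $T$ and preserve the generic set $Tp_4$. Define
$$\varphi:Tp_4\to\mathbb P^2(K),\qquad\varphi(x)=[u(x):v(x):1].$$
By Lemma 6, $\varphi$ has finite fibres.

**Lemma 7.** *For $x\in Tp_4$ we have $\varphi(\sigma x)=[1:u(x):v(x)]$.*

*Proof.* Regard $T$ as a module, written additively, for $\langle\sigma,\tau\rangle=\mathrm{Sym}(3)$. The submodule $D=(\sigma-1)T$ is definable and connected, and it is killed by $1+\sigma+\sigma^2$. It is nonzero by Lemma 1(a).

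Suppose $\operatorname{rk}D=1$. By (I), each transposition acts on $D$ as $\pm1$. So $\sigma$, a commutator of transpositions, acts trivially, and $3D=0$. This is impossible, since $\theta$ shows that $T$ has only finitely many elements of order 3.

Hence $D=T$, and $1+\sigma+\sigma^2$ kills $T$. Applying the second coordinate of $\theta$, and using $\sigma p_4=p_4$, we get
$$v(x)\,v(\sigma x)\,v(\sigma^2x)=1\qquad(x\in Tp_4). \tag{4}$$

The element $\tau\sigma=(23)$ lies in $G_1=G_1^\circ$. On $\mathbb P^1(K)$ it swaps $0$ and $\infty$ and fixes $1$, so it acts as $z\mapsto1/z$. Therefore
$$u(\sigma x)=v(\tau\sigma x)=1/v(x).$$
Replacing $x$ by $\sigma^2x$ gives $v(\sigma^2x)=1/u(x)$, and then (4) gives $v(\sigma x)=u(x)/v(x)$. So
$$\varphi(\sigma x)=[\,1/v(x):u(x)/v(x):1\,]=[1:u(x):v(x)].\qquad∎$$

### Proof of the Theorem for connected $G$

Consider those $g\in G$ for which there is $f(g)\in\mathrm{PGL}_3(K)$ with
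$$\varphi(gx)=f(g)\,\varphi(x)\quad\text{for all $x$ in a generic subset of }X.$$
They form a subgroup. It contains $G_{12}$ by (3), and $\sigma$ by Lemma 7. It therefore contains $G_{23}$ and $G_{13}$. By Lemma 1(c), it contains $G_1$ and $G_2$, and then all of $G$.

The element $f(g)$ is unique, because $\varphi$ maps generic sets to sets of rank 2, while a nontrivial projective transformation fixes a set of rank at most 1. So $f:G\to\mathrm{PGL}_3(K)$ is a homomorphism. It is definable because rank is definable.

Let $F=\ker f$. For independent generic $g\in F^\circ$ and $x\in X$, the point $gx$ lies in the finite set $\varphi^{-1}(\varphi(x))$. Thus $F^\circ x$ is finite, so $F^\circ$ fixes $x$ and is trivial by Lemma 1(a). Hence $F$ is finite, and therefore central.

A central element $z$ preserves the generic orbit of $T$, so $zp_4=tp_4$ for some $t\in T$. Since $t^{-1}z$ centralizes $T$ and fixes $p_4$, we have $z=t$ by Lemma 1(a). Then $z$ is central and fixes $p_1$, so $z=1$. Thus $f$ is injective. It is surjective because both groups are connected of rank 8.

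Finally, let $e_1,e_2,e_3$ be the coordinate points of $\mathbb P^2(K)$. By (3), $f(G_{12})$ fixes $e_1$ and $e_2$. By Lemma 7, $f(\sigma)$ sends $e_1\mapsto e_2\mapsto e_3\mapsto e_1$. So $f(G_{13})=f(\sigma^{-1}G_{12}\sigma)$ also fixes $e_1$, and hence so does $f(G_1)$. The stabilizer of $e_1$ is connected of rank $6=\operatorname{rk}G_1$, so it equals $f(G_1)$. Therefore $gp_1\mapsto f(g)e_1$ is a definable equivariant bijection $X\to\mathbb P^2(K)$. ∎

## 6. Removing connectedness

Let $G$ be arbitrary, as in the Theorem. The $G^\circ$-orbits on $X$ all have rank 2. Suppose there is more than one. Then the quadruples whose first two entries lie in the same $G^\circ$-orbit form a $G$-invariant set of rank 8, whose complement also has rank 8. This contradicts generic 4-transitivity.

So $G^\circ$ is transitive, and $X^4$ has degree 1. The generic $G$-orbit on $X^4$ is a finite union of $G^\circ$-orbits of equal rank, and hence is a single one. By the connected case, we may identify $(X,G^\circ)$ with $(\mathbb P^2(K),\mathrm{PGL}_3(K))$.

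Any $g\in G$ preserves the generic $G^\circ$-orbit on $X^3$, which consists of the noncollinear triples. So $g$ is a collineation. After multiplying by an element of $G^\circ$, we may assume that $g$ fixes the standard projective frame. It then has finite order, since some power of it lies in $\mathrm{PGL}_3(K)$ and fixes the frame.

By the fundamental theorem of projective geometry, $g$ is induced by an automorphism of $K$. This automorphism is definable and of finite order, so its fixed field is definable and infinite. Since $K$ has rank 1 and degree 1, the fixed field is $K$. Hence $g=1$, so $G=G^\circ$ and the Theorem is proved. ∎
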